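# Unique ergodicity and equidistribution for projective foliated bundles in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez proved that a flat $\mathbb{CP}^1$-bundle over a closed negatively curved manifold, with no transverse invariant measure, has a unique Gibbs measure for each Hölder potential. In particular it has a unique harmonic measure, a unique SRB measure and a unique limit of large balls. We give a necessary and sufficient condition for uniqueness of the Gibbs measure on an arbitrary flat $\mathbb{CP}^d$-bundle. For strongly irreducible holonomy, with no assumption on Lyapunov exponents, we classify all horospherically invariant measures, find the limit of large balls about every point, and determine when an SRB measure exists. We also answer Alvarez's rigidity question in the negative.

## 1. Introduction

### 1.1 Setting

Let $B$ be a closed connected manifold of negative curvature, $N$ its universal cover, $\Gamma=\pi_1(B)$ and $o\in N$. Let $V=\mathbb C^{d+1}$, $X=\mathbb P(V)$, and let $\rho:\Gamma\to\mathrm{PSL}(V)$ be a representation. The suspension $M=\Gamma\backslash(N\times X)$ is foliated by the images of the sets $N\times\{x\}$. The foliated geodesic flow $g_t$ acts on $T^1\mathcal F=\Gamma\backslash(T^1N\times X)$.

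Fix a Hölder potential $F$ on $T^1B$, with pressure $\Pr(F)$ and Gibbs state $\mu_F$. We study the following objects from [Al].

* A *horospherical measure* is a probability on $T^1\mathcal F$ whose conditional measures on strong unstable plaques are the lifts of the canonical conditional measures of $\mu_F$. Over a hyperbolic surface with $F=0$, these are the invariant measures of the foliated horocycle flow.
* A *Gibbs measure* is a $g_t$-invariant horospherical measure. This agrees with the definition in [Al], by Theorem 3.2 there.
* An *$F$-harmonic measure* is a probability on $M$ whose lift has the form $h(z,x)\,d\mathrm{vol}(z)\,d\theta(x)$. Here each $h(\cdot,x)$ is the integral of the Gibbs kernel $k_\xi(o,\cdot)$ of §2 against a positive measure on $\partial N$.
* For $q=[y,x]\in M$, give $z\in N$ the weight $\exp\int_y^zF$. Let $\sigma_{q,R}$ be the image in $M$ of the normalized weighted area of $S(y,R)\times\{x\}$. Define $b_{q,R}$ in the same way for the ball.

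Three potentials are classical. The Poisson kernel gives Garnett's harmonic measures. The potential $F^u=-\frac d{dt}|_{t=0}\log\mathrm{Jac}^ug_t$ gives Gibbs $u$-states. The potential $0$ gives unweighted balls. An *SRB measure* is an invariant probability whose basin has positive volume.

### 1.2 Previous results

Alvarez [Al], extending Bonatti and Gómez-Mont, treated $d=1$ when $\rho(\Gamma)$ preserves no probability on $X$. He proved that horospherical, Gibbs, $F$-harmonic and SRB measures are unique, and that large balls equidistribute. For quasifuchsian $\rho$ over a surface of variable curvature, he proved that the three classical measures on $M$ are mutually singular. He asked what happens for $d\ge2$ (Question 7.3), and whether equivalence of two of the three measures forces constant curvature (Question 1.1).

For $d\geq 2$, Bonatti, Eskin and Wilkinson [BEW] proved unique ergodicity of the foliated horocycle flow over a hyperbolic surface when $\rho$ is irreducible and the top Lyapunov exponent is **simple**. Without simplicity, they showed that measures invariant under both flows live on the top Oseledets space. Strong irreducibility and simplicity were also known to give uniqueness of the harmonic measure [Al2], and of invariant $u$-states over subshifts [GS]. The nonlinear extensions [DK, BGM, AY] assume transverse conformality.

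For independent random matrices, the stationary measures on $X$ have been classified [GR, BQ1, AS]. Connell and Muchnik [CM] showed that Gibbs densities on $\partial N$ are stationary for a random walk on $\Gamma$ with finite first moment. In constant curvature, Li [LNP] and Leclerc [Lec] obtained an exponential moment.

### 1.3 Results

Let $G\subset\mathrm{SL}(V)$ be the Zariski closure **over $\mathbb R$** of the preimage of $\rho(\Gamma)$. Let $\Omega$ be the set of compact $G$-orbits in $X$. For an invariant subspace or quotient $W$ of $V$, let $\lambda_F(W)$ be the top Lyapunov exponent, with respect to $\mu_F$, of parallel transport in $W$.

**Theorem A.** *For every $\rho$ and every $F$, the following are equivalent.*

* (a) *There is exactly one Gibbs measure.*
* (b) *There is exactly one $F$-harmonic measure $m_F$.*
* (c) *$G$ has exactly one compact orbit in $X$, and its linear span $W$ satisfies $\lambda_F(W)=\lambda_F(V)$.*

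*Suppose these conditions hold.*

1. *If $F=F^u$, the Gibbs measure is the unique SRB measure, and its basin has full volume.*
2. *If $\Pr(F)=0$, then $b_{q,R}\to m_F$ uniformly in $q$.*
3. *If $W=V$, or if $\lambda_F(V/W)<\lambda_F(V)$, then there is exactly one horospherical measure, and $\sigma_{q,R}\to m_F$ uniformly in $q$. The same convergence holds for $b_{q,R}$ whenever $\Pr(F)\ge0$.*

For completely reducible $\rho$, a single compact orbit forces $W=V$. Distinct compact orbits give disjoint closed unions of leaves. So for such $\rho$, uniqueness of the Gibbs, $F$-harmonic or horospherical measure, or of the limit of large spheres, **is equivalent to $G$ having one compact orbit**. This condition depends on neither $F$ nor the metric.

**Theorem B.** *Let $\rho$ be strongly irreducible.*

1. *Every horospherical measure is invariant under the geodesic flow. The Gibbs measures $\mu_\tau$ and the $F$-harmonic measures $m_\tau$ are affinely parametrized by $\tau\in\mathrm{Prob}(\Omega)$.*
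2. *There is a continuous map $\tau:M\to\mathrm{Prob}(\Omega)$, given by (6.2), such that $\sigma_{q,R}\to m_{\tau(q)}$ uniformly in $q$. The same holds for $b_{q,R}$ if $\Pr(F)\ge0$.*
3. *The space $\Omega$ is connected, and the empirical measures of Lebesgue almost every orbit of $g_t$ converge. If $\Omega$ is not a point, there is no SRB measure.*

For examples, tensor a Fuchsian representation with one having dense image in a compact group. With $\mathrm{SU}(2)$ acting on $\mathbb C^2$, the space $\Omega$ is a point although the top exponent is not simple. With $\mathrm{SO}(3)$ acting on $\mathbb C^3$, the space $\Omega=\mathbb{CP}^2/\mathrm{SO}(3)$ is an interval, and there is no SRB measure.

**Theorem C.**

1. *Let $\rho$ be faithful, discrete and strongly irreducible, with $G$ of real rank one. This includes every faithful discrete representation into $\mathrm{PSL}_2(\mathbb C)$. If $\mu_{F_1}\neq\mu_{F_2}$, every $F_1$-harmonic measure is singular to every $F_2$-harmonic measure.*
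2. *Let $B$ be any closed orientable negatively curved surface, let $d\ge1$, and let $F_1,\dots,F_n$ be Hölder potentials. There is a representation with $G=\mathrm{SL}(V)$, faithful if $d=1$, for which each $m_{F_i}$ has a density with respect to the volume of $M$ that is bounded away from $0$ and $\infty$.*

Apply part 2 to the three classical potentials. The harmonic measure, the projection of the SRB measure and the limit of large discs are then all equivalent, whatever the curvature. So Question 1.1 of [Al] has a negative answer.

The equivalence of (a), (b) and (c) comes from transferring the known random walk classification. That classification does not control limits of spheres, which a priori give only horospherical measures. The main new step, in §5, shows that these measures are flow invariant. One case is not settled here: if (c) holds with $W\ne V$ and $\lambda_F(V/W)=\lambda_F(V)$, we prove conclusions 1 and 2 of Theorem A but not 3.

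## 2. Preliminaries

### 2.1 Gibbs densities

Scale the metric so that the curvature is at most $-1$. Put $|\gamma|=d(o,\gamma o)$, $\bar N=N\cup\partial N$, and
$$\kappa(a,b)=\exp\int_a^b(F-\Pr F),\qquad k_w(y,z)=\frac{\kappa(w,z)}{\kappa(w,y)},\qquad \beta_w(y,z)=d(w,z)-d(w,y).$$
The first three facts below are in [PPS, Ch. 3] and [Al, §2].

**(G1)** For some $\alpha\in(0,\frac12]$, moving an endpoint of a segment by a bounded distance $\delta$ changes $\log\kappa$ by $O(\delta^{2\alpha})$. The functions $k_w$ and $\beta_w$ extend continuously to $w\in\bar N$.

**(G2)** There is a unique equivariant family $(\nu_z)_{z\in N}$ of measures on $\partial N$ such that $d\nu_z/d\nu_y(\xi)=k_\xi(y,z)$ and $\nu=\nu_o$ is a probability. Let $\check\nu_z$ be the family for the potential $v\mapsto F(-v)$, and $\check\nu=\check\nu_o$. In Hopf coordinates $(v^-,v^+,t)$, the lift of $\mu_F$ is equivalent to $\nu\otimes\check\nu\otimes dt$. Moreover $\mu_F$ is the only horospherical measure on $T^1B$.

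**(G3)** Let $O$ be the shadow, seen from $z$, of a ball of large fixed radius about $\gamma o$. Then $\nu_z(O)\asymp\kappa(\gamma o,z)$ and $\check\nu_z(O)\asymp\kappa(z,\gamma o)$. In particular, the sum of $\kappa(\gamma o,z)$ over an annulus of fixed width about $z$ is uniformly bounded.

**(G4)** There is $c>0$ with $\kappa(a,b)\le Ce^{-c\,d(a,b)}$. Indeed, the unique equilibrium state has positive entropy, so $F-\Pr F$ has negative integral for every invariant probability. Compactness gives the uniform bound.

**(G5)** There is $c_0>0$ such that, as $R\to\infty$ and $y'\to y$,
$$\sum_\gamma\kappa(\gamma y',o)\,\delta_{\gamma y'}\otimes\delta_{\gamma^{-1}o}\otimes\delta_{d(\gamma y',o)-R}\ \longrightarrow\ c_0\,\nu\otimes\check\nu_y\otimes ds$$
vaguely on $\bar N^2\times\mathbb R$. For $y'=y$, this is the two-point equidistribution theorem [PPS, Thm 9.1], applied to $F-\Pr F+1$ at all radii $R+s$. By (G1) we may let $y'$ vary.

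The space of unstable horospheres is $\mathcal H=\partial N\times\mathbb R$, where $(\xi,s)$ stands for $\{z:\beta_\xi(o,z)=-s\}$. The group acts by
$$\gamma(\xi,s)=(\gamma\xi,\ s+\beta_\xi(o,\gamma^{-1}o)),\tag{2.1}$$
and the geodesic flow translates $s$. The action of $\Gamma$ on $(\mathcal H,\nu\otimes ds)$ is ergodic, by the last assertion of (G2).

### 2.2 Random walks

Let $p$ be a probability on $\Gamma$ with finite first moment, whose support contains $e$ and generates $\Gamma$ as a semigroup. When needed, we lift it uniformly to $\mathrm{SL}(V)$. The finite group of scalars acts trivially on all the $G$-spaces on which we let $\Gamma$ act.

**(R1)** [K, §7] There is a unique $p$-stationary probability on $\partial N$, and it makes $\partial N$ the Poisson boundary. For some $\ell>0$, almost every path $w_no$ is at distance $o(n)$ from the point at time $\ell n$ on the ray from $o$ to its limit.

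**(R2)** [GR; BQ1, §1.3] In the projective space of a completely reducible real algebraic representation of $G$, every ergodic stationary probability is carried by a compact orbit. Each compact orbit carries exactly one stationary probability. The same holds for complex projective spaces, by their embedding in the projectivized space of Hermitian forms.

**(R3)** [AS, Thm 1.1] If all nonzero invariant subspaces of a real representation have the same top exponent, then the support of any stationary probability on its projective space spans a completely reducible subspace.

**(R4)** [FK] The top exponent is the maximum of $\iint\log(|gx|/|x|)\,dp(g)\,d\theta(x)$ over stationary probabilities $\theta$.

**(R5)** (Guivarc'h–Raugi, Goldsheid–Margulis; see [BQ2, Ch. 10].) Suppose $G$ is reductive and Zariski connected. Then its flag variety has a unique stationary probability, whose limit measures are Dirac masses. The Lyapunov vector lies in the open Weyl chamber.

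## 3. Discretization

Put $f_\gamma(\xi)=k_\xi(o,\gamma o)$, so that $\gamma_*\nu=f_\gamma\nu$. We need the theorem of [CM] with an exponential moment, in variable curvature. As in [CM, LNP], the proof subtracts multiples of the functions $f_\gamma$ scale by scale.

**Proposition 3.1.** *Let $\mathcal S\ni e$ be a finite symmetric generating set. Every positive $\alpha$-Hölder function on $\partial N$ is a uniformly convergent sum $\sum_\gamma p(\gamma)f_\gamma$, where $p\ge0$, $p>0$ on $\mathcal S$, and $\sum p(\gamma)e^{\varepsilon|\gamma|}<\infty$ for some $\varepsilon>0$.*

*Proof.* Use the metric $d(\xi,\eta)=e^{-(\xi|\eta)_o}$. There are two large parameters, $L$ and $\Theta$. The constants $C,C_1,C_2,r$ depend on neither.

*Step 1: estimates at scale $e^{-L}$.* Let $D=\operatorname{diam}B$ and $\Gamma_L=\{\gamma:L\le|\gamma|\le L+2D\}$. For $\gamma\in\Gamma_L$, let $\xi_\gamma$ be the endpoint of the ray from $o$ through $\gamma o$, and put $w_\gamma=\kappa(\gamma o,o)$.

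For suitable $r$, the balls of radius $re^{-L}$ about the points $\xi_\gamma$ cover $\partial N$. The balls $B_\gamma$ of twice this radius have bounded multiplicity. So there is a $Ce^L$-Lipschitz partition of unity $(\chi_\gamma)$ subordinate to them. We claim that
$$\sum_{\gamma\in\Gamma_L,\ (\gamma o|\xi)_o\le L-i}w_\gamma f_\gamma(\xi)\le Ce^{-ci}\quad(i\ge-2D),\qquad w_\gamma f_\gamma\asymp1\ \text{ on }2B_\gamma,\tag{3.1}$$
$$|\log f_\gamma(\xi)-\log f_\gamma(\eta)|\le C(e^Ld(\xi,\eta))^\alpha\quad\text{if }d(\xi,\eta)\le8re^{-L},\tag{3.2}$$
$$\min(1,e^Ld(\xi,\eta))\le C\,d(\gamma^{-1}\xi,\gamma^{-1}\eta)\quad\text{if }\xi\in B_\gamma.\tag{3.3}$$

Write $\xi(t)$ for the ray from $o$ to $\xi$. If $j=\lfloor(\gamma o|\xi)_o\rfloor$, then $\xi(j)$ is at bounded distance from all three sides of the triangle $(o,\gamma o,\xi)$. By (G1) and (G4),
$$w_\gamma f_\gamma(\xi)\asymp\kappa(\gamma o,\xi(j))\,\kappa(\xi(j),\gamma o)\le Ce^{-c(L-j)}\kappa(\gamma o,\xi(j)).$$
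Sum over $\gamma$ for fixed $j$ using (G3), and then over $j$. This gives the first part of (3.1). For $\xi\in2B_\gamma$ the distance $d(\gamma o,\xi(j))$ is bounded, which gives the second part.

For (3.2), write $(\xi|\eta)_o=L+t$ and $b=\xi(L+t/2)$. The four rays from $o$ and $\gamma o$ to $\xi$ and $\eta$ pass within $Ce^{-t/2}$ of $b$. By (G1), both logarithms equal $\log k_b(o,\gamma o)+O(e^{-\alpha t})$. The same argument shows that every $f_\gamma$ is $\alpha$-Hölder.

Finally, for $\xi\in B_\gamma$ we have $(\xi|\eta)_{\gamma o}=\max(0,(\xi|\eta)_o-L)+O(1)$. This gives (3.3).

*Step 2: an invariant cone.* Let $\mathcal K$ be the cone of positive functions whose logarithm has $\alpha$-Hölder constant at most $\Theta$. For $\varphi\in\mathcal K$ put
$$\mathcal A\varphi=\sum_{\gamma\in\Gamma_L}\varphi(\xi_\gamma)w_\gamma f_\gamma.$$
By (3.1), the terms with $\Theta\,d(\xi,\xi_\gamma)^\alpha\le1$ contribute at most $C\varphi(\xi)$ at $\xi$. For the other terms, $(\gamma o|\xi)_o$ is bounded in terms of $\Theta$. They therefore contribute $o(1)\varphi(\xi)$ as $L\to\infty$, uniformly in $\xi$ and $\varphi$. Given $\Theta$, fix $L$ so large that $\Theta e^{-\alpha L}\le1$ and $\mathcal A\varphi\le C_1\varphi$ on $\mathcal K$.

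Let $f=\sum_{s\in\mathcal S}f_s$, and put
$$u=\frac{\min\varphi}{4\max f}\,f,\qquad\varphi'=\varphi-u-\frac{\mathcal A\varphi}{4C_1},\qquad h_\gamma=\frac{\chi_\gamma\varphi'}{\varphi(\xi_\gamma)w_\gamma f_\gamma}.$$
Then $\varphi/2\le\varphi'\le\varphi$, and $u\ge\delta\varphi$ for some $\delta=\delta(\Theta)>0$.

The functions $\varphi$, $u$ and $\mathcal A\varphi$ satisfy (3.2), and are at most $C\varphi(\xi_\gamma)$ on $2B_\gamma$. Hence
$$|h_\gamma(\xi)-h_\gamma(\eta)|\le C\min(1,e^Ld(\xi,\eta))^\alpha\quad\text{for all }\xi,\eta.$$
Since $h_\gamma$ is supported in $B_\gamma$, (3.3) shows that $h_\gamma\circ\gamma$ has Hölder constant at most $C_2$. So $\varphi_\gamma=\frac1{4C_1}+h_\gamma\circ\gamma$ lies in $\mathcal K$, provided $\Theta\ge4C_1C_2$. Choose such a $\Theta$ for which $\mathcal K$ also contains the given function.

*Step 3: iteration.* The formula $\gamma\star\varphi=f_\gamma\cdot(\varphi\circ\gamma^{-1})$ defines a positive linear action of $\Gamma$, with $\gamma\star f_s=f_{\gamma s}$. By construction,
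$$\varphi=u+\sum_{\gamma\in\Gamma_L}\varphi(\xi_\gamma)w_\gamma\ \gamma\star\varphi_\gamma.$$
Apply this identity to each $\varphi_\gamma$, and repeat. After $n$ steps we have extracted a positive combination of functions $f_\gamma$ with $|\gamma|=O(n)$. The remainder is at most $(1-\delta)^n\varphi$ everywhere. Since $\int f_\gamma\,d\nu=1$, the coefficients have an exponential tail. ∎

From now on, $p$ is the probability obtained from the constant function $1$. Thus $\nu$ is $p$-stationary.

For a compact metrizable $\Gamma$-space $Z$, a *boundary map* is a measurable equivariant map $\Phi:(\partial N,\nu)\to\mathrm{Prob}(Z)$. We take $Z=X$ unless stated otherwise. A *horospherical map* is a measurable equivariant map $\Psi:\mathcal H\to\mathrm{Prob}(X)$. Maps that agree almost everywhere are identified.

**Proposition 3.2.**

1. *Horospherical measures correspond bijectively to horospherical maps. Gibbs measures correspond to those independent of $s$, that is, to boundary maps.*
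2. *$F$-harmonic measures correspond bijectively to boundary maps. The measure $m_\Phi$ lifts to a multiple of $d\mathrm{vol}(z)\otimes\theta_z$, where $\theta_z=\int\Phi\,d\nu_z$.*
3. *For every $Z$, the map $\Phi\mapsto\int\Phi\,d\nu$ is a bijection onto the $p$-stationary probabilities.*
4. *On every subquotient of $V$, the Lyapunov exponents of $p$ are $\ell$ times those of $\mu_F$.*

*Proof.* (1) A horospherical measure projects to $\mu_F$, by (G2). Lift it to $T^1N\times X$ and disintegrate over $T^1N$. Consider a box of the form plaque $\times$ transversal $\times X$. The defining condition says that, given the transversal coordinate, the other two coordinates are independent. Equivalently, the fibre measures are almost everywhere constant along unstable leaves. Flow invariance means invariance under translation of $s$.

(2) By Proposition 3.1, the $f_\gamma$ span a dense subspace of $C(\partial N)$. Hence $h(\cdot,x)$ determines its representing measure $\eta_x$, and does so measurably. Put $\Lambda=\int\eta_x\otimes\delta_x\,d\theta(x)$. The fibre measure over $z$ is the projection of $k_\xi(o,z)\Lambda$ to $X$.

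By density again, these projections determine $\Lambda$. So $\Gamma$-invariance is equivalent to $\gamma_*\Lambda=f_\gamma\Lambda$ for all $\gamma$. By (G2), $\Lambda$ then projects to a multiple of $\nu$, and its disintegration over $\partial N$ is a boundary map. All steps can be reversed.

(3) This is Furstenberg's description of stationary measures through the Poisson boundary, together with (R1).

(4) Up to bounded factors, parallel transport from $g_{-t}v$ to $v$ is $\rho(\gamma)$, where $\gamma o$ is near the base point of $g_{-t}v$. By (G2) and (R1), the random walk follows such backward rays with speed $\ell$ and sublinear error. Since $\log\|\rho(\gamma)^{\pm1}\|=O(|\gamma|)$, the error does not affect the growth rates of singular values. ∎

For $F=F^u$, the measure $\nu_z$ is equivalent to the visual measure at $z$. So the projection to $M$ of the Gibbs measure given by $\Phi$ is equivalent to $m_\Phi$.

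## 4. The uniqueness criterion

We prove the equivalence in Theorem A. By Proposition 3.2, both (a) and (b) say that $X$ carries exactly one stationary probability.

Suppose this holds. By (R2), the projectivization of every irreducible subspace contains a compact orbit. Every compact orbit carries a stationary probability. So there is exactly one compact orbit, and the stationary probability lives on $\mathbb P(W)$. By (R4) and Proposition 3.2(4), $\lambda_F(W)=\lambda_F(V)$.

Conversely, assume (c). Then $W$ is the only irreducible subspace, so every nonzero complex invariant subspace has top exponent $\lambda_F(V)$. The same holds for a nonzero real invariant subspace $W'$, because $W'+iW'$ has the same top exponent as $W'$.

Lift a stationary probability on $X$ to the circle-invariant stationary probability on the real projective space of $V$. Its support spans a complex subspace. By (R3), this subspace is completely reducible over $\mathbb R$, hence over $\mathbb C$. It therefore equals $W$. Now (R2) gives uniqueness. ∎

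## 5. Horospherical measures

In this section $\rho$ is completely reducible, so $G$ is reductive. Choose a Hermitian metric for which $G$ is self-adjoint. Let $G=KAU$ be an Iwasawa decomposition, with $K$ unitary, $A$ positive Hermitian and $U$ unipotent. Put
$$P=N_G(U)=K_PAU,\qquad K_P=K\cap P.$$
The group $P$ is amenable and is its own normalizer. The group $K_P$ normalizes $A$, and its identity component $K_P^\circ$ centralizes $A$.

Decompose $E=V^U$ into $A$-weight spaces $E_\chi$, and put $Y=\bigsqcup_\chi\mathbb P(E_\chi)$. By Poincaré recurrence, a probability on $X$ invariant under a unipotent or positive Hermitian matrix is carried by its fixed points. Thus the $P$-invariant probabilities on $X$ are the $K_P$-invariant probabilities on $Y$.

There is an equivariant map $\zeta:\partial N\to G/P$. To see this, apply (R5) and Proposition 3.2 on a finite normal cover of $B$. The resulting map is unique, hence equivariant under all of $\Gamma$.

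The actions of $G$ on real algebraic varieties and on $\mathrm{Prob}(X)$ have locally closed orbits and algebraic stabilizers [Z, §§3.1–3.2]. So an equivariant map from an ergodic $\Gamma$-space to one of these spaces takes values in a single orbit.

**Lemma 5.1.** *If $H<G$ is algebraic and $\zeta':\partial N\to G/H$ is equivariant, then the stabilizer of $\zeta(\xi)$ fixes $\zeta'(\xi)$ for almost every $\xi$.*

*Proof.* By Chevalley's theorem, $G/H$ is an orbit in a projective space. It carries the stationary probability $\zeta'_*\nu$. By (R2) it is compact, and by Proposition 3.2(3) its only boundary map is $\delta_{\zeta'}$. The amenable group $P$ preserves a probability $\theta$ on $G/H$. Then $\xi\mapsto\zeta(\xi)\theta$ is a boundary map, so it equals $\delta_{\zeta'}$. ∎

**Corollary 5.2.** *The boundary maps are the maps $\xi\mapsto\zeta(\xi)\theta$, with $\theta$ a $P$-invariant probability on $X$. Moreover $\Omega\simeq Y/K_P$, and the boundary maps are parametrized by $\mathrm{Prob}(\Omega)$.*

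*Proof.* A boundary map $\Phi$ takes values in one orbit. By Lemma 5.1, $\zeta(\xi)^{-1}\Phi(\xi)$ is a well-defined $P$-invariant probability. It is $\Gamma$-invariant as a function of $\xi$, hence constant.

The $G$-orbit of a point of $Y$ is a $K$-orbit, so it is compact. By (R2), each compact orbit carries exactly one $P$-invariant probability. It therefore meets $Y$ in exactly one $K_P$-orbit. Finally, $K_P$-invariant probabilities on $Y$ correspond to probabilities on $Y/K_P$. ∎

We regard $\Omega$ as a subset of $X/K$. The parameter $\tau$ of $\Phi$ is then the image of $\int\Phi\,d\nu$ in $X/K$.

The next proof uses the method of minimal algebraic representations of Zimmer and Bader–Furman [Z, BF]. We apply it on $\mathcal H$, where translations commute with $\Gamma$.

**Proposition 5.3.** *There are an algebraic subgroup $H_0$ with $[P,P]\subset H_0\subset P$, an equivariant map $\psi:\mathcal H\to G/H_0$, and a continuous homomorphism $n:\mathbb R\to P/H_0$, such that:*

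* *for every $t$, $\psi(\xi,s+t)=\psi(\xi,s)\,n(t)$ almost everywhere;*
* *every horospherical map has the form $\psi\theta$, with $\theta$ an $H_0$-invariant probability on $X$.*

*Proof.* By the descending chain condition, there is a minimal algebraic subgroup $H_0$ admitting an equivariant map $\psi:\mathcal H\to G/H_0$.

Let $\psi'$ be an equivariant map from $\mathcal H$ to another algebraic homogeneous space. The pair $(\psi,\psi')$ takes values in the orbit of one point $(H_0,z)$. Its stabilizer is $H_0\cap G_z$. Minimality gives
$$H_0\subset G_z,\qquad\psi'=\psi z.\tag{5.1}$$
A horospherical map takes values in one orbit of $\mathrm{Prob}(X)$, so (5.1) proves the second assertion.

Apply (5.1) to $\psi'(\xi,s)=\psi(\xi,s+t)$. We get $z=gH_0$ with $H_0\subset gH_0g^{-1}$. These two groups have the same dimension and the same number of components, so they are equal. Thus $\psi(\xi,s+t)=\psi(\xi,s)n(t)$ for a unique $n(t)\in N_G(H_0)/H_0$. The map $n$ is a measurable homomorphism, hence continuous.

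Let $H$ be the Zariski closure of the preimage of $n(\mathbb R)$ in $G$. Then $[H,H]\subset H_0\subset H$. The reduction of $\psi$ modulo $H$ does not depend on $s$, so Lemma 5.1 applies to it. Also (5.1) applies to $\psi'(\xi,s)=\zeta(\xi)$.

Compare stabilizers at a typical point. After conjugating $H_0$ and $H$, we obtain
$$H_0\subset P\subset H.$$
Since $H/H_0$ is abelian, $P$ is normal in $H$. As $P$ is its own normalizer, $H=P$. ∎

**Proposition 5.4.** *If $\rho$ is strongly irreducible, or if $\Omega$ is a point, every horospherical measure is a Gibbs measure.*

*Proof.* We first show that $K_P$ permutes the weights $\chi$ transitively, and that $K_P^\circ$ acts irreducibly on each $E_\chi$.

If $\Omega$ is a point, $K_P$ is transitive on $Y$. Then $K_P^\circ$ is transitive on each component of $Y$, and both claims follow.

If $\rho$ is strongly irreducible, $G^\circ$ acts irreducibly on $V$. Let $E'\subset E$ be a nonzero $K_P^\circ A$-invariant subspace. By the Poincaré–Birkhoff–Witt theorem, $V=E'+\mathfrak u^*V$, where $\mathfrak u^*$ consists of the adjoints of elements of $\operatorname{Lie}U$. The space $\mathfrak u^*V$ is orthogonal to $E$. Hence $E'=E$. So there is only one weight, and $K_P^\circ$ is irreducible on $E$.

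Now let $\theta$ be an $H_0$-invariant probability. Since $U=[A,U]\subset H_0$, it is carried by $\mathbb P(E)$.

Let $\chi\ne\chi'$ be two weights, written additively. The $K_P$-average of $\chi-\chi'$ is zero, so $\chi-\chi'$ is not $K_P$-invariant. Thus some commutator $mam^{-1}a^{-1}\in A\cap H_0$, with $m\in K_P$ and $a\in A$, has different eigenvalues on $E_\chi$ and $E_{\chi'}$. It follows that $\theta$ is carried by $Y$.

The group $AU$ acts trivially on $Y$. So does the centre of $K_P^\circ$, by Schur's lemma over $\mathbb C$. A compact connected group is generated by its centre and its commutator subgroup, and the latter lies in $H_0$. So $\theta$ is $P^\circ$-invariant.

Since $n(\mathbb R)\subset P^\circ H_0/H_0$, we get $n(t)\theta=\theta$ for all $t$. Hence $\psi\theta$ does not depend on $s$. ∎

Corollary 5.2 and Proposition 5.4 prove Theorem B(1).

**Remark.** Complete reducibility alone does not suffice. Over a hyperbolic surface, $\mathcal H=(\mathbb R^2\setminus0)/\pm1$. Let $\rho$ be the sum of the uniformizing and trivial representations. Then $\pm u\mapsto\frac12(\delta_{[u:1]}+\delta_{[-u:1]})$ is a horospherical map that depends on $s$.

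## 6. Equidistribution

### 6.1 Limits of spheres

Here $\rho$ is arbitrary. Define a measure on $\bar N\times\mathbb R\times X$ by
$$\Lambda_{y,x,R}=\sum_\gamma\kappa(\gamma y,o)\,\delta_{(\gamma y,\ d(\gamma y,o)-R,\ \rho(\gamma)x)}.$$

**Lemma 6.1.** *Let $(y_n,x_n)\to(y,x)$ and $R_n\to\infty$. Along a subsequence, $\Lambda_n=\Lambda_{y_n,x_n,R_n}$ converges vaguely to*
$$c_0\|\check\nu_y\|\int\delta_{(\xi,s)}\otimes\Psi(\xi,s)\,d\nu(\xi)\,ds,$$
*where $\Psi$ is a horospherical map. If $\Psi$ is a boundary map $\Phi$, then $\sigma_{[y_n,x_n],R_n}\to m_\Phi$ along this subsequence.*

*Proof.* By (G5), a subsequence converges to a measure $\Lambda$ whose projection to $\bar N\times\mathbb R$ is $c_0\|\check\nu_y\|\,\nu\otimes ds$.

Formula (2.1) defines an action on all of $\bar N\times\mathbb R$. Reindexing the sum gives $\gamma_*\Lambda_n=k_w(o,\gamma o)\Lambda_n$, where $w$ is the first coordinate. Thus $\gamma_*\Lambda=f_\gamma\Lambda$. The measure $\nu\otimes ds$ satisfies the same relation, so the disintegration $\Psi$ is equivariant.

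Let $f\in C_c(N\times X)$. Integrate $f$ against the $\Gamma$-invariant lift of the sphere measure with unnormalized weight $\kappa(y_n,\cdot)$. The result is $\int\hat f\,d\Lambda_n$, where
$$\hat f(w,s,x)=\int_{\{z:\ \beta_w(o,z)=-s\}}f(z,x)\,k_w(o,z)\,d\mathrm{Area}(z).$$
This function vanishes for large $|s|$. It is continuous for $w$ near $\partial N$, because $\beta_w(o,\cdot)$ has unit gradient and depends continuously on $w$ in the local $C^1$ topology. So the integrals converge to $\int\hat f\,d\Lambda$.

If $\Psi=\Phi$, the coarea formula identifies this limit with $c_0\|\check\nu_y\|\iint f\,d\theta_z\,d\mathrm{vol}(z)$. Normalizing gives $m_\Phi$. ∎

Taking $f$ independent of $x$ shows that the mass $a(y,R)=\int_{S(y,R)}\kappa(y,\cdot)$ converges, uniformly in $y$, to a positive continuous function. The measure $b_{q,R}$ is the average of the $\sigma_{q,r}$, for $0\le r\le R$, with weight $e^{r\Pr F}a(y,r)$. If $\Pr F\ge0$, the total weight diverges. In that case uniform convergence of spheres implies uniform convergence of balls.

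### 6.2 End of the proof of Theorem A

*Part 1.* By [BGM, Thm 1], for Lebesgue almost every point of $T^1\mathcal F$, every accumulation point of the empirical measures is a Gibbs $u$-state. There is only one such state.

*Part 2.* When $\Pr F=0$, the ball average is the normalized integral of the unnormalized sphere measures. Repeat the proof of Lemma 6.1 with $R_n^{-1}\int_0^{R_n}\Lambda_{y_n,x_n,r}\,dr$. Bounded radii contribute nothing in the limit. Changing $r$ translates $s$, so every limit is translation invariant. Thus $\Psi$ is the unique boundary map.

*Part 3.* By Lemma 6.1, it suffices to show that the Gibbs measure $\mu$ is the only horospherical measure. Proposition 5.4, applied to $W$, proves this among measures carried by the subbundle $\mathbb P(W)$. This settles the case $W=V$.

Suppose instead that $\lambda_F(V/W)<\lambda_F(V)$. Choose a smooth equivariant family of Hermitian norms $|\cdot|_v$ on $V$, and put $J(v,x)=\frac d{dt}|_{t=0}\log|x|_{g_tv}$.

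By the theorems of Oseledets and Fubini, some vector $x$ grows at rate $\lambda_F(V)$ along almost every orbit starting in a given unstable disc, for the conditional measure of $\mu_F$. Lift this disc at height $x$. Its forward averages accumulate only on Gibbs measures [Al, Thm 3.2(1)]. Hence $\int J\,d\mu=\lambda_F(V)$.

Suppose a horospherical measure $\mu'$ charges the complement of $\mathbb P(W)$. After restricting and normalizing, we may assume that it is carried by this complement. By Proposition 3.2(1), horospherical measures form a compact convex set preserved by the flow. So the backward averages of $\mu'$ converge to $\mu$.

For $x\notin W$, the ratio $|x|_v/|x|_{g_{-T}v}$ is at most $C(v,x)$ times the norm of parallel transport in $V/W$ from $g_{-T}v$ to $v$. Since $J$ is bounded, Fatou's lemma gives
$$\int J\,d\mu=\lim_{T\to\infty}\int\frac1T\log\frac{|x|_v}{|x|_{g_{-T}v}}\,d\mu'\le\lambda_F(V/W).$$
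This is a contradiction. ∎

### 6.3 End of the proof of Theorem B

Let $\rho$ be strongly irreducible. Then $\Omega=\mathbb P(E)/K_P$ is connected. By (R5) and Proposition 3.2(4), applied on a finite cover, the top exponent has multiplicity $\dim E$.

The vectors with smaller forward growth rate form a subspace $V_\eta$ of codimension $\dim E$. It depends only on $\eta=v^+$, is defined $\check\nu$-almost everywhere, and is equivariant. Let $\pi_\eta$ be the orthogonal projection onto $V_\eta^\perp$.

**Lemma 6.2.** *Fix $x\in X$. For $\check\nu$-almost every $\eta$, we have $x\not\subset V_\eta$ and $K\pi_\eta x\in\Omega$. Moreover,*
$$K\rho(\gamma_n)x_n\to K\pi_\eta x\quad\text{in }X/K\tag{6.1}$$
*whenever $x_n\to x$ and $\gamma_n^{-1}o\to\eta$ within bounded distance of a ray.*

*Proof.* The first assertion follows from Furstenberg's usual argument. Suppose it fails. Let $j\ge1$ be the largest dimension of a subspace $W'$ for which $u(W')=\check\nu\{\eta:W'\subset V_\eta\}$ is positive. For distinct $j$-dimensional subspaces, these events are almost disjoint. So $u$ attains its maximum, among $j$-dimensional subspaces, on a finite nonempty set.

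Let $\check p$ be the random walk for $\check\nu$. Then $u(W')=\sum\check p(\gamma)\,u(\rho(\gamma)^{-1}W')$. Hence the finite set is invariant, which contradicts strong irreducibility.

Write a Cartan decomposition $\rho(\gamma_n)=k_na_nl_n$. By Oseledets' theorem, $a_n/\|a_n\|$ tends to the orthogonal projection onto $E$, and $l_n^{-1}E\to V_\eta^\perp$. Therefore $V_\eta^\perp$ is a $K$-translate of $E$, and
$$\rho(\gamma_n)/\|\rho(\gamma_n)\|-k_nl_n\pi_\eta\to0.$$
The remaining assertions follow. ∎

For $q=[y,x]$, put
$$\tau(q)=\frac1{\|\check\nu_y\|}\int\delta_{K\pi_\eta x}\,d\check\nu_y(\eta).\tag{6.2}$$
This is continuous in $(y,x)$ by dominated convergence. The next argument also shows that it depends only on $q$.

*Proof of B(2).* In Lemma 6.1, the map $\Psi$ is a boundary map, by Proposition 5.4. Let $\tau$ be its parameter. We must show that $\tau=\tau(q)$.

Let $I_n=\{\gamma:R_n\le d(\gamma y_n,o)\le R_n+1\}$. For $f\in C(X/K)$ and $h\in C(\bar N)$, Lemma 6.1 and (G5) give
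$$\sum_{I_n}\kappa(\gamma y_n,o)f(K\rho(\gamma)x_n)\to c_0\|\check\nu_y\|\int f\,d\tau,\qquad\sum_{I_n}\kappa(\gamma y_n,o)h(\gamma^{-1}o)\to c_0\int h\,d\check\nu_y.$$

By (G3), $\kappa(\gamma y_n,o)\asymp\check\nu_y(O_\gamma)$, where $O_\gamma$ is the shadow from $y$ of a fixed ball about $\gamma^{-1}o$. For $\gamma\in I_n$, these shadows have bounded multiplicity. The difference of the two sums is at most
$$C\int\sum_{\gamma\in I_n,\ \eta\in O_\gamma}\big|f(K\rho(\gamma)x_n)-h(\gamma^{-1}o)\big|\,d\check\nu_y(\eta).$$
The integrand is uniformly bounded. By (6.1) and Fatou's lemma, the upper limit is at most $C'\int|f(K\pi_\eta x)-h(\eta)|\,d\check\nu_y(\eta)$. We can make this arbitrarily small by choosing $h$.

So $\tau=\tau(q)$. Since $(y_n,x_n,R_n)$ was arbitrary, the convergence is uniform. ∎

*Proof of B(3).* Take $F=F^u$, so that $\check\nu$ is in the visual class. By Lemma 6.2, the orbit of almost every $(v,x)$ approaches the subbundle with fibre $\omega=K\pi_{v^+}x$. This subbundle carries exactly one Gibbs measure. By [BGM, Thm 1], the empirical measures converge to it.

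Suppose $\Omega$ is not a point. Then every $K_P$-orbit in the connected manifold $\mathbb P(E)$ has positive codimension. For fixed $v$, the map $\pi_{v^+}$ sends Lebesgue measure on $X$ to Lebesgue measure on a $K$-translate of $\mathbb P(E)$. So any given $\omega$ arises only from a null set of $x$. By Fubini's theorem, every basin has zero volume. ∎

## 7. Proof of Theorem C

### 7.1 Discrete faithful representations

The argument is a form of measurable boundary rigidity; compare [KZ]. Passing to a finite cover, assume that $\rho(\Gamma)$ lies in the image of $G^\circ$.

In real rank one, the stabilizer of $E$ is $P$. This is the only use of the rank. By the Bruhat decomposition, two translates of $\mathbb P(E)$ are equal or disjoint. So there is an equivariant projection $G\cdot\mathbb P(E)\to G/P$.

Let $\nu_i,p_i,\zeta_i$ be the objects attached to $F_i$. By Corollary 5.2, the fibre measures of any $F_i$-harmonic measure project to measures equivalent to $\zeta_{i*}\nu_i$. It suffices to show that $\zeta_{1*}\nu_1$ and $\zeta_{2*}\nu_2$ are singular. They are ergodic, so otherwise they are equivalent.

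For a discrete Zariski dense subgroup of a semisimple group and a generating walk with finite first moment, the flag variety is the Poisson boundary [Led; K, §10]. Together with (R1), this shows that each $\zeta_i$ is an isomorphism of measure spaces.

Thus $\zeta_2^{-1}\zeta_1$ is equivariant and sends $\nu_1$ to a measure equivalent to $\nu_2$. That measure is $p_1$-stationary, so it equals $\nu_1$ by (R1). Hence $\nu_1\sim\nu_2$. Backward Birkhoff averages depend only on $v^-$, so $\mu_{F_1}=\mu_{F_2}$. This is a contradiction. ∎

### 7.2 Equivalence with volume

We bend a unitary representation while keeping fixed a subgroup with a spectral gap. The use of a spectral gap in a compact group to obtain regular stationary measures is due to Benoist and Quint [BQ3], following Bourgain.

*The representation.* Use standard generators to write $\Gamma=\Gamma_1*_{\langle c\rangle}\Gamma_2$, with $\Gamma_1=\langle a_1,b_1\rangle$ and $c=[a_1,b_1]$. We need a representation $\rho_0:\Gamma\to\mathrm{PU}(V)$, with algebraic entries, that has dense image on both $\Gamma_1$ and $\Gamma_2$.

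For general $d$, choose algebraic $a,b\in\mathrm{SU}(V)$ generating a dense subgroup. Send $a_1,b_1,a_2,b_2$ to $a,b,b,a$, and the other generators to $1$.

For $d=1$ we can take $\rho_0$ faithful. The $(2,3,8)$ triangle group preserves a ternary quadratic form that becomes definite under the Galois conjugation $\cos(\pi/8)\mapsto\cos(3\pi/8)$. So it embeds in $\mathrm{SO}(3)$ with algebraic entries. It contains the genus two surface group, and hence $\Gamma$. The nonabelian free groups $\Gamma_1$ and $\Gamma_2$ then have dense images.

Choose a nonzero traceless Hermitian matrix $Z$ commuting with a unitary lift of $\rho_0(c)$. Define
$$\rho_t=\rho_0\ \text{ on }\Gamma_1,\qquad\rho_t=e^{tZ}\rho_0e^{-tZ}\ \text{ on }\Gamma_2.$$
For $t\ne0$, the group $G$ contains two distinct conjugates of $\mathrm{SU}(V)$. Since $\mathfrak{su}(V)$ is a maximal real subalgebra of $\mathfrak{sl}(V)$, we get $G=\mathrm{SL}(V)$. So Theorem A applies, and there is no invariant probability on $X$. If $\rho_0$ is faithful, analyticity shows that $\rho_t$ is faithful for all but countably many $t$.

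*The density.* Fix one of the potentials. Take $p$ from Proposition 3.1, with $e,a_1,b_1\in\mathcal S$. Choose an even integer $s>d$, and give the Sobolev space $H^s(X)\subset C(X)$ the norm $\|(1+\Delta)^{s/2}h\|_2$. Here $\Delta\geq0$ is the Fubini–Study Laplacian, and the volume of $X$ is normalized to $1$.

Let $T_g$ denote push-forward of densities by $g$. It preserves the subspace $H^s_0$ of functions with mean zero. It is an isometry for unitary $g$, and $\|T_g\|\to1$ as $g\to1$. Consequently
$$\|T_{\rho_t(\gamma)}\|\le e^{\varepsilon(t)|\gamma|},\qquad\varepsilon(t)\to0\text{ as }t\to0.$$
Thanks to the exponential moment, $\mathcal T_t=\sum_\gamma p(\gamma)T_{\rho_t(\gamma)}$ is bounded for small $t$.

By Bourgain and Gamburd [BG], a dense subgroup of $\mathrm{SU}(V)$ generated by finitely many matrices with algebraic entries has no almost invariant vectors in $L^2_0(\mathrm{SU}(V))$. So
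$$Q=\tfrac13\big(1+T_{\rho_0(a_1)}+T_{\rho_0(b_1)}\big)$$
has norm $r_0<1$ on $L^2_0(X)$. It commutes with $\Delta$, so the same bound holds on $H_0^s$.

Write $p=\frac\delta3(\delta_e+\delta_{a_1}+\delta_{b_1})+p'$, with $\delta>0$ and $p'\ge0$. Since $\rho_t=\rho_0$ on $\Gamma_1$,
$$\|\mathcal T_t\|_{H_0^s}\le\delta r_0+\sum_\gamma p'(\gamma)e^{\varepsilon(t)|\gamma|}\ \xrightarrow[t\to0]{}\ \delta r_0+1-\delta<1.$$
Also $\mathcal T_t1\to1$ in $H^s$, by dominated convergence. Therefore
$$h_t=1+\sum_{j\ge0}\mathcal T_t^{\,j}(\mathcal T_t1-1)$$
is fixed by $\mathcal T_t$, has integral $1$, and tends uniformly to $1$.

For small $t\neq0$, we thus have $\frac12\le h_t\le2$, and $h_t$ is the density of the unique stationary probability $\theta_o$. For $z$ in a compact fundamental domain, $C^{-1}\theta_o\le\theta_z\le C\theta_o$, because $k_\xi(o,z)$ is bounded above and below there. By Proposition 3.2(2), $m_F$ has a density bounded away from $0$ and $\infty$. One small value of $t$ works for all of $F_1,\dots,F_n$. ∎

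## References

* [Al] S. Alvarez, *Gibbs measures for foliated bundles with negatively curved leaves*, arXiv:1311.3574.
* [Al2] S. Alvarez, *Discretization of harmonic measures for foliated bundles*, C. R. Math. 350 (2012).
* [AY] S. Alvarez, J. Yang, *Physical measures for the geodesic flow tangent to a transversally conformal foliation*, arXiv:1512.01842.
* [AS] R. Aoun, C. Sert, *Stationary probability measures on projective spaces 2: the critical case*, arXiv:2305.02879.
* [BF] U. Bader, A. Furman, *Boundaries, rigidity of representations, and Lyapunov exponents*, Proc. ICM 2014.
* [BQ1] Y. Benoist, J.-F. Quint, *Random walks on projective spaces*, Compos. Math. 150 (2014).
* [BQ2] Y. Benoist, J.-F. Quint, *Random Walks on Reductive Groups*, Springer, 2016.
* [BQ3] Y. Benoist, J.-F. Quint, *On the regularity of stationary measures*, Israel J. Math. 226 (2018).
* [BEW] C. Bonatti, A. Eskin, A. Wilkinson, *Projective cocycles over SL(2,ℝ) actions: measures invariant under the upper triangular group*, arXiv:1709.02521.
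* [BGM] C. Bonatti, X. Gómez-Mont, M. Martínez, *Foliated hyperbolicity and foliations with hyperbolic leaves*, arXiv:1510.05026.
* [BG] J. Bourgain, A. Gamburd, *A spectral gap theorem in SU(d)*, J. Eur. Math. Soc. 14 (2012).
* [CM] C. Connell, R. Muchnik, *Harmonicity of Gibbs measures*, Duke Math. J. 137 (2007).
* [DK] B. Deroin, V. Kleptsyn, *Random conformal dynamical systems*, Geom. Funct. Anal. 17 (2007).
* [FK] H. Furstenberg, Y. Kifer, *Random matrix products and measures on projective spaces*, Israel J. Math. 46 (1983).
* [GS] S. Gouëzel, L. Stoyanov, *Quantitative Pesin theory for Anosov diffeomorphisms and flows*, arXiv:1610.05547.
* [GR] Y. Guivarc'h, A. Raugi, *Actions of large semigroups and random walks on isometric extensions of boundaries*, Ann. Sci. ÉNS 40 (2007).
* [K] V. Kaimanovich, *The Poisson formula for groups with hyperbolic properties*, Ann. of Math. 152 (2000).
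* [KZ] D. M. Kim, A. Zimmer, *Rigidity for Patterson–Sullivan systems with applications to random walks and entropy rigidity*, arXiv:2505.16556.
* [Lec] G. Leclerc, *Fourier decay of equilibrium states on hyperbolic surfaces*, arXiv:2307.10755.
* [Led] F. Ledrappier, *Poisson boundaries of discrete groups of matrices*, Israel J. Math. 50 (1985).
* [LNP] J. Li, F. Naud, W. Pan, *Kleinian Schottky groups, Patterson–Sullivan measures and Fourier decay*, with an appendix by J. Li, arXiv:1902.01103.
* [PPS] F. Paulin, M. Pollicott, B. Schapira, *Equilibrium states in negative curvature*, Astérisque 373 (2015).
* [Z] R. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
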